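\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathbb B}
\newcommand{\mc}{\mathcal}
\newcommand{\dl}{\,\mathrm d}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\argmin}{arg\,min}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{assumptions}{Assumptions}
\begin{document}
\title{Minimax Nonparametric Regression in Wasserstein Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study nonparametric regression with responses in the 2-Wasserstein space over $\R^d$. The responses have bounded support and satisfy a standard contraction condition. Smoothness is required only of the regression function. For one covariate, we show that least squares over laws of random polynomials attains the optimal squared-error rate $n^{-2\beta/(2\beta+1)}$, for every smoothness $\beta>0$ and in every dimension $d$. For $p\ge2$ covariates, we determine the minimax exponent for all $\beta$ and $d$. At the design points it is the Euclidean exponent up to an explicit threshold $\beta_p\ge3$, and it is strictly smaller beyond this threshold. The same analysis shows that linear Wasserstein regression, for which the bound $n^{-1/2}$ was known, has minimax rate $n^{-(p+2)/(2p+1)}$ up to logarithmic factors.
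\end{abstract}
\tableofcontents

\section{Introduction}
We want to recover a function $x\mapsto m_x$ whose values are probability measures on $\R^d$. The data are independent random measures $y_1,\dots,y_n$ observed at fixed covariates $x_1,\dots,x_n$, and $m_{x_i}$ is the Fréchet mean of $y_i$ for the 2-Wasserstein distance.

Schötz \cite{schoetz22} obtained the classical rate $n^{-2\beta/(2\beta+1)}$ for three regression estimators in metric spaces, and listed Wasserstein spaces with $d>1$ among his motivating examples. His theorems do not reach this example, because they need an entropy bound that fails there. They also either require the whole distribution of the response to vary smoothly, or fit geodesics, which suits only $\beta\le2$. For a fourth estimator, which combines least squares with an orthogonal series, he left the rate open. We address these three points in the Wasserstein space.

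The usual theory of Fréchet regression \cite{petersen19} rests on entropy conditions; see \cite{imjeon26} for their failure already when $d=1$. Recent results replace them by an upper curvature bound \cite{schoetz26} or a quadruple inequality \cite{imkurisu26}. Neither is available in the Wasserstein space for $d\ge2$. Rates for multivariate distributions have therefore been derived for Gaussian \cite{xu24} or nonparanormal \cite{park26} responses, or for sliced distances \cite{chen23}. Without covariates, barycenters \cite{agueh11} can be estimated at a rate that deteriorates with $d$ if geodesics extend in one direction \cite{ahidar20}, and at the parametric rate if they extend far enough in both directions \cite{gouic23}.

The closest work is that of Martínez León and Niles-Weed \cite{martinez26}. For a linear model in which the noise is the gradient of a smooth and strongly convex random function, they bound the mean squared error of Wasserstein least squares by $Cn^{-1/2}$. We know of no earlier minimax rate for the nonparametric problem with general responses and $d\ge2$.

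\subsection{Model}
Let $\mc Q$ be the set of probability measures on $\R^d$ with finite second moment, $W$ the 2-Wasserstein distance, and $\B$ the closed unit ball of $\R^d$. Let $n=\nu^p$ for integers $\nu,p\ge1$, and let $x_1,\dots,x_n$ enumerate the grid $\{1/\nu,2/\nu,\dots,1\}^p$. The case $p=1$ is the design of \cite{schoetz22}.

The regression function is $m\colon[0,1]^p\to\mc Q$, and each $m_x$ is supported in $\B$. The observations $y_i$ are independent random elements of $\mc Q$ with $m_{x_i}\in\argmin_{\mu\in\mc Q}\E W^2(y_i,\mu)$. We use the losses
\[
\Delta_n(\hat m,m):=\frac1n\sum_{i=1}^nW^2(\hat m_{x_i},m_{x_i}),\qquad
\Delta(\hat m,m):=\int_{[0,1]^p}W^2(\hat m_x,m_x)\dl x .
\]
Their expectations are called the \emph{design risk} and the \emph{mean integrated squared error} (MISE).

\subsection{Approach}
A Wasserstein geodesic is the law of a random straight line. Replacing lines by other paths gives polynomials and series in $\mc Q$. Let $\mc Z$ be a set of bounded measurable functions $[0,1]^p\to\R^d$ that is compact in the supremum norm. For a probability measure $\Pi$ on $\mc Z$, write $\Pi_x$ for the law of $z(x)$ when $z\sim\Pi$. The \emph{least squares estimator over $\mc Z$} is
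\begin{equation}\label{eq:lse}
\hat m_x:=\hat\Pi_x,\qquad \hat\Pi\in\argmin_{\Pi}\sum_{i=1}^nW^2(y_i,\Pi_{x_i}).
\end{equation}
The objective is convex and continuous on a compact set, and we take a measurable minimizer. This construction is due to \cite{karimi21,karimi21b}, and it is formulated for general classes in \cite{martinez26}. Laws of smooth random paths also underlie Wasserstein splines \cite{chen18}.

The difficulty in analyzing \eqref{eq:lse} is that paths are not identifiable. Two laws on $\mc Z$ can have nearly the same marginals and still be far apart, so the Euclidean argument cannot be applied one particle at a time. Instead we split the Kantorovich potential of the noise into spatial scales. Convexity forces its component at scale $s$ to have variance of order $s^3$. A path of bounded speed passes through structures of size $s$ slowly, so it depends on this component only through averages over neighboring covariates. The second observation is in the spirit of velocity averaging in kinetic theory \cite{golse88}.

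\subsection{Contribution}
All results hold in every dimension $d$, and none of the exponents depends on $d$.
\begin{itemize}
\item \texttt{LocWas} (section \ref{sec:loc}): Piecewise polynomial paths give the optimal MISE $n^{-2\beta/(2\beta+1)}$ for $p=1$ and every $\beta>0$, Theorem \ref{thm:loc}. The bandwidth can be chosen from the data, Corollary \ref{cor:adapt}.
\item \texttt{OrtWas} (section \ref{sec:ort}): Trigonometric paths give the classical oracle inequality and the same rate, Theorem \ref{thm:ort}. This estimator is a Wasserstein version of the one left open in \cite{schoetz22}.
\item Several covariates (section \ref{sec:multi}): We find the minimax exponent for all $\beta$ and $p$, Theorem \ref{thm:minimax}. For $p\ge2$ and large $\beta$, no estimator attains the Euclidean rate. Theorem \ref{thm:lin} gives the minimax exponent of the linear model.
\end{itemize}
We do not prove pointwise bounds, and we do not track how the constants depend on $d$. In the non-Euclidean regime and in the linear model, our upper and lower bounds differ by a power of $\log n$. All proofs are in appendix \ref{sec:proofs}.

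\subsection{Notation and Conventions}
The letters $c,C$ stand for positive constants that may change from line to line. They depend only on $d,p$ and the fixed parameters $\alpha,\beta,L,R,\kappa$ introduced below. We always take $n$ larger than such a constant. We write $a\asymp b$ if $cb\le a\le Cb$, and $a\lessapprox b$ if $a\le C(\log n)^Cb$. The push-forward of $\mu$ under $T$ is $T_\#\mu$.

Put $\ell_\beta:=\lceil\beta\rceil-1$. The Hölder class $\Sigma(\beta,L)$ consists of the functions $[0,1]^p\to\R^d$ whose partial derivatives of orders $0,\dots,\ell_\beta$ are bounded by $L$, and whose partial derivatives of order $\ell_\beta$ are $(\beta-\ell_\beta)$-Hölder with constant $L$. Throughout, $L\ge1$. A bandwidth $h$ is the reciprocal of an integer. It defines a partition of $[0,1]^p$ into cubes of side $h$, called \emph{cells}.

\subsection{Common Assumptions}
\begin{assumptions}\mbox{ }
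\begin{itemize}
\item \textsc{Contraction}: Let $\alpha\in(0,1)$. For each $i$ there is a random probability measure $\tilde y_i$ on $\B$ that has $m_{x_i}$ as a Fréchet mean, such that $y_i$ is the point at time $1-\alpha$ on a geodesic $[0,1]\to\mc Q$ from $m_{x_i}$ to $\tilde y_i$.
\end{itemize}
\end{assumptions}
\begin{remark}\mbox{ }
\begin{itemize}
\item Some condition is needed, since Fréchet means need not be unique for $d\ge2$. \textsc{Contraction} is the standard sufficient condition for a variance inequality in nonnegative curvature; see \cite{ohta12,ahidar20} and \cite[Proposition 1]{schoetz22}. We do not claim our rates under the variance inequality alone.
\item The law of $\tilde y_i$ may change arbitrarily with $i$. No measure needs a density, and optimal maps need not be continuous.
\item The condition covers the deformation model $y_i=(\nabla\Phi_i)_\#m_{x_i}$ of \cite{boissard15,martinez26}, with $\Phi_i$ $\alpha$-strongly convex and $\E\nabla\Phi_i=\id$, whenever the supports are uniformly bounded. Take for $\tilde y_i$ the image of $m_{x_i}$ under $(\nabla\Phi_i-\alpha\,\id)/(1-\alpha)$, use \eqref{eq:dual} below, and rescale.
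\end{itemize}
\end{remark}

\section{Local Wasserstein Regression}\label{sec:loc}
Fix a degree $\ell$, a bandwidth $h$, and $R\ge1$. Let $\mc Z$ consist of all functions that on each cell are polynomials of degree at most $\ell$, bounded by $R$ and $R$-Lipschitz. We call \eqref{eq:lse} with this class \texttt{LocWas}. The minimization splits into one problem per cell.

\begin{assumptions}\mbox{ }
\begin{itemize}
\item \textsc{HölderSmooth}: For each $t\in[0,1]^p$ there is a random polynomial $Z_t\colon\R^p\to\R^d$ of degree at most $\ell_\beta$, whose coefficients have norm at most $L$, such that
\[
W\big(m_x,\Law Z_t(x-t)\big)\le L|x-t|^\beta\qquad\text{for all }x\in[0,1]^p .
\]
\end{itemize}
\end{assumptions}
\begin{remark}
For $\beta\le1$, this says exactly that $W(m_x,m_t)\le L|x-t|^\beta$. For $p=1$ and $\beta\in(1,2]$, it holds if $m$ is locally approximated to order $\beta$ by geodesics with bounded velocity fields. This is the type of condition used in \cite{schoetz22}.
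\end{remark}

\begin{theorem}[\texttt{LocWas}]\label{thm:loc}
Assume \textsc{Contraction} and \textsc{HölderSmooth}. Let $\beta>0$ satisfy $\beta(p-1)<p$, which is no restriction if $p=1$. Choose $\ell=\ell_\beta$, $R\ge(\ell+1)^{p+1}L$, and $h\asymp n^{-1/(2\beta+p)}$. Then
\[
\E\Delta_n(\hat m,m)+\E\Delta(\hat m,m)\le Cn^{-\frac{2\beta}{2\beta+p}} .
\]
No estimator has a better rate for either loss uniformly over this model.
\end{theorem}

\begin{corollary}[Adaptation]\label{cor:adapt}
Let $p=1$ and $n$ be even. Fix $\ell$ and $R\ge(\ell+1)^2L$. Compute \texttt{LocWas} from the observations with even index, for all dyadic $h\in[4/n,1]$. Among these fits, let $\hat m$ minimize $\sum_{i\text{ odd}}W^2(y_i,\hat m_{x_i})$. Under \textsc{Contraction} and \textsc{HölderSmooth} with any $\beta\le\ell+1$, we have $\E\Delta(\hat m,m)\le Cn^{-2\beta/(2\beta+1)}$.
\end{corollary}

\begin{remark}
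The general result in the appendix, Theorem \ref{thm:general}, has two further consequences.
\begin{itemize}
\item Suppose that the estimator is computed from arbitrary approximations $y_i'$ of the $y_i$, for example empirical measures of samples. Then the upper bounds in Theorems \ref{thm:loc}--\ref{thm:lin} increase by at most $\frac Cn\sum_i\E W^2(y_i',y_i)$.
\item Theorem \ref{thm:loc} remains true if the polynomials on each cell are restricted to a $\frac1n$-net. For finitely supported responses and fixed $d,p,\ell$, the estimator is then a linear program of polynomial size.
\end{itemize}
\end{remark}

\section{Orthogonal Series Wasserstein Regression}\label{sec:ort}
Let $p=1$. Let $\mc Z$ be the set of $\R^d$-valued trigonometric polynomials $z$ of period $1$ and degree at most $N$ with $|z|,|z'|\le R$. We call \eqref{eq:lse} with this class \texttt{OrtWas}.

In $\mc Q$, the estimator \texttt{OrtGeo} of \cite{schoetz22} would fit curves $x\mapsto(\id+\sum_jb_j(x)v_j)_\#\mu$ with basis functions $b_j$ and vector fields $v_j$. \texttt{OrtWas} is the Kantorovich relaxation of this problem, with a bound on the speed.

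\begin{assumptions}\mbox{ }
\begin{itemize}
\item \textsc{SmoothPaths}: There is a random element $Z$ of $\Sigma(\beta,L)$ with $m_x=\Law Z(x)$ for all $x\in[0,1]^p$.
\end{itemize}
\end{assumptions}
By Taylor's theorem, \textsc{SmoothPaths} implies \textsc{HölderSmooth} with a larger constant.

\begin{theorem}[\texttt{OrtWas}]\label{thm:ort}
Assume \textsc{Contraction}. If $n^\kappa\le N\le n^{1-\kappa}$ for some $\kappa>0$, then
\[
\E\Delta_n(\hat m,m)\le C\Big(\inf_\Pi\Delta_n(\Pi,m)+\frac Nn\Big).
\]
Assume in addition \textsc{SmoothPaths} with $\beta\ge1$, and that the periodic extension of $Z$ satisfies the same Hölder bounds. Then $R\ge3L$ and $N\asymp n^{1/(2\beta+1)}$ give the optimal rate $\E\Delta(\hat m,m)\le Cn^{-2\beta/(2\beta+1)}$.
\end{theorem}

\section{Several Covariates}\label{sec:multi}
Define $\beta_1:=\infty$ and
\[
\beta_p:=\frac{p\big(p+2+\sqrt{p^2-4p+12}\,\big)}{4(p-1)}\quad(p\ge2),\qquad
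r(\beta,p):=\frac{(p+2)\beta-p}{(2p+1)\beta-p}\quad(\beta\ge1).
\]
For $\beta\ge1$, the inequality $\frac{2\beta}{2\beta+p}<r(\beta,p)$ is equivalent to $2(p-1)\beta^2-p(p+2)\beta+p^2<0$, and hence to $\beta<\beta_p$. We have $\beta_2=2+\sqrt2$, $\beta_3=3$, and $\beta_p\ge3$ for all $p$.

\begin{theorem}[Minimax rates]\label{thm:minimax}
Let $d,p\ge1$ and $\beta>0$. Let $\mc R_n:=\inf_{\hat m}\sup\E\Delta_n(\hat m,m)$, where the infimum is over all estimators and the supremum is over all models that satisfy \textsc{Contraction} and \textsc{SmoothPaths}.
\begin{enumerate}[label=(\roman*)]
\item If $\beta<\beta_p$, then $\mc R_n\asymp n^{-2\beta/(2\beta+p)}$.
\item If $\beta\ge\beta_p$, then $c\,n^{-r(\beta,p)}\le\mc R_n\le C(\log n)^Cn^{-r(\beta,p)}$.
\item The minimax MISE satisfies the same upper and lower bounds with a term of order $n^{-2/p}$ added to each.
\end{enumerate}
The upper bounds are attained by estimators of the form \eqref{eq:lse} with piecewise polynomial paths.
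\end{theorem}

\begin{theorem}[Linear model]\label{thm:lin}
Let $\mc Z$ be the set of affine maps $\R^p\to\R^d$ whose $p+1$ coefficients have norm at most $L$. Consider all models that satisfy \textsc{Contraction} and $m_x=\Pi_x$ for some law $\Pi$ on $\mc Z$. Their minimax design risk lies between
\[
c\,n^{-\frac{p+2}{2p+1}}\qquad\text{and}\qquad C(\log n)^Cn^{-\frac{p+2}{2p+1}},
\]
and the estimator \eqref{eq:lse} attains the upper bound.
\end{theorem}

Thus, for the grid design and bounded supports, the exponent $\frac12$ of \cite{martinez26} can be improved for every $p$. It is the limit of the true exponent as $p\to\infty$. The parametric exponent is attained only for $p=1$.

\begin{remark}
The following heuristic explains $r(\beta,p)$. At spatial scale $s$, the covariates contribute $s^{-p}$ degrees of freedom, and the displacement caused by the noise has variance $s$. Estimating this scale costs $s^{1-p}/n$. A mixture of smooth paths can use all these degrees of freedom only by dividing its mass among $M=s^{p/\beta-p}$ velocities. The squared signal is then $s^2/M$. The two quantities balance at $n^{-r(\beta,p)}$.

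The lower bound uses crossing paths and discontinuous optimal maps. Faster rates may be possible if either is excluded.
\end{remark}

\appendix
\section{Proofs}\label{sec:proofs}
We abbreviate $m_i:=m_{x_i}$ and $\hat m_i:=\hat m_{x_i}$.

\subsection{Upper Bounds}
\subsubsection{A General Result}
\begin{assumptions}\mbox{ }
\begin{itemize}
\item \textsc{Sieve}: Let $\kappa>0$, $R\ge1$, $n^{\kappa-1/p}\le h\le1$, and $\ell\le3\log n$. On each cell, every $z\in\mc Z$ is bounded by $R$, is $R$-Lipschitz, and is uniformly within $n^{-2}$ of a polynomial of degree at most $\ell$.
\end{itemize}
\end{assumptions}
Put $D:=((\ell+1)/h)^p$. Let $H(r)$ be one plus the logarithm of the covering number of $\mc Z$ at radius $r$ in the supremum norm. The set $\mc Z$ lies within $n^{-2}$ of a ball of radius $R+1$ in a normed space of dimension at most $dD$. Hence
\begin{equation}\label{eq:ent}
H(r)\le CD\log n\qquad\text{for }r\ge1/n .
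\end{equation}

\begin{theorem}[General]\label{thm:general}
Assume \textsc{Contraction} and \textsc{Sieve}. Let $\hat m$ be the estimator \eqref{eq:lse} computed from arbitrary random measures $y_i'\in\mc Q$, and put $\varepsilon^2:=\frac1n\sum_i\E W^2(y_i',y_i)$. Then, for $n^{-1/(p+1)}\le s\le\sqrt h$,
\[
\E\Delta_n(\hat m,m)\le C\Big(\inf_\Pi\Delta_n(\Pi,m)+\varepsilon^2+\Lambda\frac Dn\Big)
+C(\log n)^C\Big(\frac{s^{1-p}}n+\sup_{1/n\le r\le s}r\sqrt{\frac{sH(r)}n}\Big),
\]
where $\Lambda=1$ if $h\le n^{-\kappa}$, and $\Lambda=(\log n)^C$ otherwise.
\end{theorem}

Lemmas \ref{lmm:pot} and \ref{lmm:basic} reduce the problem to a functional that is linear in $\hat\Pi$. Lemma \ref{lmm:scales} splits this functional into spatial scales. We treat the scales below $s$ by chaining over paths, and the others by averaging over covariates.

\subsubsection{Proof of the General Result}
\noindent\textbf{Potentials.}
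We need a form of barycenter duality \cite{agueh11} that does not require densities.

\begin{lemma}\label{lmm:pot}
On an extension of the probability space there are independent random convex $1$-Lipschitz functions $\phi_i\colon\R^d\to\R$, with $\phi_i(0)$ deterministic, that have the following properties.
\begin{enumerate}[label=(\roman*)]
\item The function $g_i(u):=\frac12|u|^2-\E\phi_i(u)$ is nonnegative on $\R^d$ and vanishes on $\supp m_i$.
\item For $u\in\supp m_i$, the value $T_i(u):=\alpha u+(1-\alpha)\nabla\phi_i(u)$ exists almost surely and has mean $u$. Moreover, $y_i=(T_i)_\#m_i$ almost surely.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to treat one index, which we omit. Let $\mc K$ be the set of convex $1$-Lipschitz functions that vanish at $0$. It is compact and metrizable under locally uniform convergence. Call $\phi$ a \emph{potential} for $(\mu,y)$ if some coupling of $\mu$ and $y$ is concentrated on the graph of $\partial\phi$.

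We use standard facts from \cite[Chapter 2]{villani03}. Any two probability measures on $\B$ have a potential in $\mc K$, because Rockafellar's construction gives a supremum of affine functions with slopes in $\B$. Given a potential, the optimal couplings are exactly those concentrated on the graph of $\partial\phi$, and
\begin{equation}\label{eq:dual}
\tfrac12W^2(\mu',y)-\tfrac12W^2(\mu,y)\ge\int\big(\tfrac12|\cdot|^2-\phi\big)\dl(\mu'-\mu)\qquad\text{for all }\mu'\in\mc Q .
\end{equation}

For measures on $\B$, the set of triples $(\mu,y,\phi)$ in which $\phi\in\mc K$ is a potential is closed, since the subgradient inequality passes to limits. Let $\Gamma(\mu)$ be the set of joint laws of $\tilde y$ and a potential $\phi\in\mc K$ for $(\mu,\tilde y)$. It is nonempty by measurable selection. It is convex and compact, and $\mu\mapsto\Gamma(\mu)$ has closed graph. Put $g_\gamma:=\frac12|\cdot|^2-\E_\gamma\phi$.

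Fix a probability measure $\mu$ on $\B$. For $t\in(0,1)$, let $\mu_t:=m+t(\mu-m)$ and $\gamma_t\in\Gamma(\mu_t)$. Since $m$ is a Fréchet mean of $\tilde y$, \eqref{eq:dual} gives $0\ge\int g_{\gamma_t}\dl(m-\mu_t)$, that is, $\int g_{\gamma_t}\dl(\mu-m)\ge0$. A limit point as $t\to0$ is a law $\gamma\in\Gamma(m)$ with $\int g_\gamma\dl(\mu-m)\ge0$.

This integral is continuous and affine in each of $\gamma$ and $\mu$. By the minimax theorem, a single $\gamma\in\Gamma(m)$ works for all $\mu$. Hence $g_\gamma$ attains its minimum over $\B$ at every point of $\supp m$. Outside $\B$, it is nondecreasing along rays from the origin, because $\E_\gamma\phi$ is $1$-Lipschitz. Draw $\phi$ from $\gamma$ conditionally on $\tilde y$, and add a constant. This gives (i).

At $u\in\supp m$, the convex function $\E\phi$ touches $\frac12|\cdot|^2$ from below, so it is differentiable with gradient $u$. For each coordinate vector $e$, the nonnegative sum of directional derivatives $\phi'(u;e)+\phi'(u;-e)$ therefore has mean zero. Thus $\phi$ is almost surely differentiable at $u$, and $\E\nabla\phi(u)=u$. By Fubini's theorem, $\phi$ is almost surely differentiable $m$-almost everywhere. The only optimal coupling of $m$ and $\tilde y$ is then induced by $\nabla\phi$. So the geodesic is unique, and (ii) follows.
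\end{proof}

\medskip\noindent\textbf{Basic Inequality.}
Put $\psi_i:=\phi_i-\frac12|\cdot|^2$, so that $\E\psi_i=-g_i$. The use of strong convexity in the next proof follows the proof of the variance inequality in \cite{chewi20}.

\begin{lemma}\label{lmm:basic}
For every law $\Pi$ on $\mc Z$,
\[
\frac\alpha2\E\Delta_n(\hat m,m)\le2\Delta_n(\Pi,m)+\frac3\alpha\varepsilon^2+2(1-\alpha)\,\E\frac1n\sum_{i=1}^n\int\psi_i\dl\hat m_i .
\]
\end{lemma}
\begin{proof}
Omit the index $i$ and write $e:=W(y,y')$. The function $\Phi:=\frac12|\cdot|^2+(1-\alpha)\psi$ is $\alpha$-strongly convex. So the gradient of its conjugate $\Phi^*$ is $\alpha^{-1}$-Lipschitz, and $\nabla\Phi^*\circ T=\id$. Define
\[
\Xi(u,v):=\Phi(u)+\Phi^*(v)-\langle u,v\rangle,\qquad
F(\mu):=W^2(\mu,y')-\int\big(|\cdot|^2-2\Phi^*\big)\dl y' .
\]
Then $F(\mu)+2(1-\alpha)\int\psi\dl\mu$ is the minimum of $2\int\Xi$ over all couplings of $\mu$ and $y'$.

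Strong convexity gives $2\Xi(u,v)\ge\alpha|u-\nabla\Phi^*(v)|^2$. Also, $(\nabla\Phi^*)_\#y'$ is within $e/\alpha$ of $(\nabla\Phi^*)_\#y=m$. Hence, simultaneously for all $\mu$,
\begin{equation}\label{eq:low}
F(\mu)\ge\frac\alpha2W^2(\mu,m)-\frac{e^2}\alpha-2(1-\alpha)\int\psi\dl\mu .
\end{equation}

Now let $\mu$ be deterministic, and let $\pi(\mathrm du,\mathrm dw)$ be an optimal coupling of $\mu$ and $m$. Smoothness of $\Phi^*$ gives
\[
\Xi(u,v)\le\Xi(u,T(w))+\langle w-u,v-T(w)\rangle+\tfrac1{2\alpha}|v-T(w)|^2 .
\]
Glue $\pi$ to an optimal coupling of $T(w)\sim y$ and $v\sim y'$, and integrate. This yields
\[
F(\mu)\le2\int\big[\Xi(u,T(w))-(1-\alpha)\psi(u)\big]\dl\pi+2W(\mu,m)e+\frac{e^2}\alpha .
\]
The bracket equals $\frac12|u|^2-\Phi(w)-\langle T(w),u-w\rangle$. By Lemma \ref{lmm:pot}, its mean is $\frac12|u-w|^2$. Therefore
\begin{equation}\label{eq:up}
\E F(\mu)\le2W^2(\mu,m)+(1+\alpha^{-1})\E e^2 .
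\end{equation}
The estimator satisfies $\sum_iF_i(\hat m_i)\le\sum_iF_i(\Pi_{x_i})$. Apply \eqref{eq:low} on the left and \eqref{eq:up} on the right.
\end{proof}

\medskip\noindent\textbf{Decomposition into Scales.}
Let $s_k:=2^{-k}\sqrt h$, and let $J\le C\log n$ be the first index with $s_J\le1/n$.

\begin{lemma}\label{lmm:scales}
There are centered smooth random functions $\xi_{k,i}$, $0\le k\le J$, each depending only on $\phi_i$, such that
\begin{equation}\label{eq:split}
\psi_i\le\sum_{k=0}^J\xi_{k,i}+\frac Cn\qquad\text{on }\R^d .
\end{equation}
For all $k\ge0$, $K\ge1$, and unit vectors $v$,
\begin{equation}\label{eq:deriv}
|\partial_v^K\xi_{k,i}|\le Cs_k^{1-K}\sqrt{K!}\,.
\end{equation}
For all $k\ge1$ and $u\in\R^d$,
\begin{equation}\label{eq:var}
|\xi_{k,i}(u)|\le Cs_k,\qquad\E\xi_{k,i}(u)^2\le Cs_k^3\log n,\qquad\E|\nabla\xi_{k,i}(u)|^2\le Cs_k\log n .
\end{equation}
\end{lemma}
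\begin{proof}
Omit the index $i$. We first show that $\delta:=\sqrt{2g}$ is $1$-Lipschitz. If $a$ is a subgradient of $\E\phi$ at $u$, then
\[
0\le g(u+v)\le g(u)+\langle u-a,v\rangle+\tfrac12|v|^2\qquad\text{for all }v\in\R^d.
\]
The choice $v=a-u$ gives $|u-a|\le\delta(u)$. Inserting this bound gives $\delta(u+v)\le\delta(u)+|v|$. The Lipschitz property in turn implies $g(u)-g(u+v)\le\delta(u)|v|$.

Let $\rho_r$ be the density of $\mc N(0,r^2I_d)$. For $k\ge1$, put $E_k:=\phi*\rho_{\sqrt3s_k}-\phi$ and $\bar E_k:=\E E_k$. Since $\phi$ is convex and $1$-Lipschitz, $0\le E_k\le Cs_k$. Moreover,
\begin{equation}\label{eq:mean}
\bar E_k=\tfrac32ds_k^2+g-g*\rho_{\sqrt3s_k}\le Cs_k(s_k+\delta).
\end{equation}
Let $\xi:=\phi-\E\phi$, which is $2$-Lipschitz, and $\xi_0:=\xi*\rho_{s_0}$. We have $E_k*\rho_{s_k}=\phi*\rho_{s_{k-1}}-\phi*\rho_{s_k}$. Telescoping gives
\[
\psi+g=\xi\le\xi*\rho_{s_J}+\frac Cn=\xi_0+\sum_{k=1}^J(\bar E_k-E_k)*\rho_{s_k}+\frac Cn .
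\]
Define
\[
A_k:=\{\delta\le2s_k\log n\},\qquad e_k:=(\bar E_k-E_k)\mathbf 1_{A_k},\qquad\xi_k:=e_k*\rho_{s_k}.
\]
Because $E_k\ge0$, the $k$-th term of the telescoping sum exceeds $\xi_k(u)$ by at most $(\bar E_k\mathbf 1_{A_k^c})*\rho_{s_k}(u)$. We bound this excess in two cases.
\begin{itemize}
\item If $\delta(u)\le s_k\log n$, then $u$ has distance at least $s_k\log n$ from $A_k^c$. By the Gaussian tail bound, the excess is at most $Cs_k/n$.
\item If $\delta(u)>s_k\log n$, then \eqref{eq:mean} bounds the excess by $Cs_k\delta(u)$. The sum over all such $k$ is at most $C\delta(u)^2/\log n$, which is at most $g(u)$ for large $n$.
\end{itemize}
This proves \eqref{eq:split}.

Next, $|e_k|\le Cs_k$, and \eqref{eq:mean} gives $\E e_k^2\le Cs_k\bar E_k\mathbf 1_{A_k}\le Cs_k^3\log n$. The Hermite polynomial of degree $K$ has Gaussian second moment $K!$, so $\int|\partial_v^K\rho_r|\le r^{-K}\sqrt{K!}$. With Minkowski's inequality, these bounds yield \eqref{eq:deriv} and \eqref{eq:var} for $k\ge1$. For \eqref{eq:deriv} with $k=0$, let one derivative fall on the Lipschitz function $\xi$.
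\end{proof}

\medskip\noindent\textbf{Fine Scales.}
Let $V_i:=\sum_{k\colon s_k<s}\xi_{k,i}$. This sum does not contain $k=0$. By Lemma \ref{lmm:scales},
\begin{align*}
|V_i(u)|&\le Cs,&\E V_i(u)^2&\lessapprox s^3,\\
|V_i(u)-V_i(w)|&\lessapprox|u-w|,&\E\big(V_i(u)-V_i(w)\big)^2&\lessapprox s|u-w|^2 .
\end{align*}
Consider the process $z\mapsto\frac1n\sum_iV_i(z(x_i))$. Approximate $z$ successively in minimal nets of radii $r=s,s/2,s/4,\dots$, as long as $r\ge1/n$. At radius $r$ there are at most $e^{2H(r)}$ possible increments, where the value at the first approximation counts as the increment for $r=s$. Each increment is a sum of independent centered terms of size $\lessapprox r/n$, with total variance $\lessapprox sr^2/n$. The remainder after the last net is $\lessapprox1/n$. There are at most $C\log n$ radii, so Lemma \ref{lmm:chain}(i) and \eqref{eq:ent} give
\begin{equation}\label{eq:fine}
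\begin{aligned}
\E\frac1n\sum_i\int V_i\dl\hat m_i&\le\E\sup_{z\in\mc Z}\frac1n\sum_iV_i(z(x_i))\\
&\lessapprox\sup_{1/n\le r\le s}r\sqrt{\frac{sH(r)}n}+\sqrt h\,\frac Dn+\frac1n .
\end{aligned}
\end{equation}

\medskip\noindent\textbf{Averaging over Covariates.}
Now let $s_k\ge s$. Split each cell into the smallest number of congruent subcubes whose side $h_k$ is at most $s_k$. Then $h_k\asymp\min(h,s_k)$ and $h_0=h$. Put $K_k:=\lceil\log n\rceil$, except that $K_0:=\lceil4/\kappa\rceil$ if $h\le n^{-\kappa}$.

Let $P^k$ be the orthogonal projection of $\R^n$ onto the vectors $(q(x_i))_i$, where $q$ is a polynomial of degree at most $K_k\ell$ on each subcube. This matrix is block diagonal with one block per subcube, and $\sum_j(P^k_{ij})^2=P^k_{ii}$. Define
\[
f_{k,i}:=\sum_{j=1}^nP^k_{ij}\,\xi_{k,j}.
\]
We claim that
\begin{equation}\label{eq:avg}
\Big|\frac1n\sum_i(\xi_{k,i}-f_{k,i})(z(x_i))\Big|\le\frac Cn\qquad\text{for all }z\in\mc Z .
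\end{equation}

Fix $z$ and a subcube. Let $u$ be a value of $z$ on the subcube, and let $q$ be the polynomial from \textsc{Sieve}. Then $|q-u|\le Ch_k$ on the subcube. Let $\tau_j$ be the Taylor polynomial of $\xi_{k,j}$ at $u$ of degree $K_k-1$. For $x_i,x_j$ in the subcube, \eqref{eq:deriv} gives
\[
\big|\xi_{k,j}(z(x_i))-\tau_j(q(x_i))\big|\le\frac C{n^2}+C\frac{(Ch_k/s_k)^{K_k}}{\sqrt{K_k!}}\le\frac C{n^2}.
\]
If $K_k=\lceil\log n\rceil$, the last step follows from the growth of the factorial. Otherwise it follows from $h_0/s_0\le n^{-\kappa/2}$.

For each fixed $j$, the function $\tau_j\circ q$ is a polynomial of degree at most $K_k\ell$. By symmetry of $P^k$, we get $\sum_i(I-P^k)_{ij}\tau_j(q(x_i))=0$. The sum in \eqref{eq:avg} equals $\sum_{i,j}(I-P^k)_{ij}\xi_{k,j}(z(x_i))$, and the entries of $I-P^k$ lie in $[-1,1]$. This proves the claim.

Integrate \eqref{eq:avg} against $\hat\Pi$. Since $f_{k,i}$ is centered and $m_i$ is deterministic,
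\begin{equation}\label{eq:swap}
\E\frac1n\sum_i\int\xi_{k,i}\dl\hat m_i\le\E\frac1n\sum_i\int f_{k,i}\dl(\hat m_i-m_i)+\frac Cn .
\end{equation}

\medskip\noindent\textbf{The Coarsest Scale.}
Put $\lambda:=\alpha/16$. Using an optimal coupling of $\hat m_i$ and $m_i$, we get
\[
\int f_{0,i}\dl(\hat m_i-m_i)\le\lambda W^2(\hat m_i,m_i)+\int\sup_u\big[f_{0,i}(u)-f_{0,i}(w)-\lambda|u-w|^2\big]\,m_i(\mathrm dw).
\]
By Lemma \ref{lmm:chain}(ii), the last integral has mean at most $CP^0_{ii}$. The trace of $P^0$ is its rank, which is at most $K_0^pD$. So \eqref{eq:swap} gives
\begin{equation}\label{eq:coarse}
\E\frac1n\sum_i\int\xi_{0,i}\dl\hat m_i\le\lambda\E\Delta_n(\hat m,m)+C\Lambda\frac Dn .
\end{equation}

\medskip\noindent\textbf{Intermediate Scales.}
Let $k\ge1$ with $s_k\ge s$, and put $K:=K_k\ell+1$. We first bound the entries of $P^k$. By Markov's inequality for polynomials, a real polynomial $q$ of degree at most $K$ on a cube of side $h_k$ has partial derivatives bounded by $2K^2\|q\|_\infty/h_k$. So $|q|\ge\frac12\|q\|_\infty$ on a smaller cube of side $h_k/(4pK^2)$. Counting the grid points in it gives
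\[
q(x_i)^2\le a_k\sum_jq(x_j)^2,\qquad a_k:=\frac{CK^{2p}}{nh_k^p}\lessapprox\frac{h^{-p}+s_k^{-p}}n,
\]
where $x_i,x_j$ range over the cube of side $h_k$. If the smaller cube has side less than $2/\nu$, the inequality holds because $a_k\ge1$. It follows that $P^k_{ii}\le a_k$, and hence $|P^k_{ij}|\le a_k$ for all $i,j$.

By Lemma \ref{lmm:scales}, each coordinate of $\nabla f_{k,i}(u)$ is a sum of independent centered terms of size at most $Ca_k$, with total variance $\lessapprox s_ka_k$. The Hessian of $f_{k,i}$ is bounded by $Cn^2$. Apply Lemma \ref{lmm:chain}(i) on an $n^{-3}$-net of $R\B$. This gives
\[
\E\sup_{R\B}|\nabla f_{k,i}|^2\lessapprox s_ka_k+a_k^2+n^{-2}\lessapprox\big(\sqrt h+n^{-\kappa}\big)\frac Dn+\frac{s^{1-p}}n .
\]
In the last step we used $s\le s_k\le\sqrt h$, $nh^p\ge n^\kappa$, and $ns^{p+1}\ge1$. Both $\hat m_i$ and $m_i$ are supported in $R\B$, so
\[
\int f_{k,i}\dl(\hat m_i-m_i)\le\frac\lambda JW^2(\hat m_i,m_i)+\frac J\lambda\sup_{R\B}|\nabla f_{k,i}|^2 .
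\]
By \eqref{eq:swap}, the intermediate scales together contribute at most
\begin{equation}\label{eq:mid}
\lambda\E\Delta_n(\hat m,m)+C\Lambda\frac Dn+C(\log n)^C\frac{s^{1-p}}n .
\end{equation}

\medskip\noindent\textbf{Conclusion.}
Insert \eqref{eq:split}, \eqref{eq:fine}, \eqref{eq:coarse}, and \eqref{eq:mid} into Lemma \ref{lmm:basic}. The risk is finite, and it appears on the right with coefficient at most $4\lambda=\alpha/4$. Moving this term to the left proves Theorem \ref{thm:general}. \qed

\subsubsection{Main Theorems}
We use two consequences repeatedly. First, suppose that $h\le n^{-\kappa}$. Choose $s=n^{-1/(p+1)}$, which is at most $\sqrt h$ because $h\ge n^{-1/p}$. By \eqref{eq:ent}, the supremum in Theorem \ref{thm:general} is $\lessapprox s^{3/2}\sqrt{D/n}$. With $y_i'=y_i$, Young's inequality then gives
\begin{equation}\label{eq:oracle}
\E\Delta_n(\hat m,m)\le C\Big(\inf_\Pi\Delta_n(\Pi,m)+\frac Dn\Big)+C(\log n)^Cn^{-\frac2{p+1}} .
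\end{equation}

Second, \textsc{HölderSmooth} implies $W(m_x,m_t)\le C|x-t|^{\min(\beta,1)}$, and $\hat m$ is $R$-Lipschitz on each cell. Assign to each $x$ a design point in the same cell at distance at most $C/\nu$. Each design point receives a set of volume at most $C/n$. Thus
\begin{equation}\label{eq:mise}
\Delta(\hat m,m)\le C\Delta_n(\hat m,m)+Cn^{-2\min(\beta,1)/p}.
\end{equation}

\begin{proof}[Upper bound in Theorem \ref{thm:loc}]
On the cell with center $t$, use the path $x\mapsto Z_t(x-t)$, independently over cells. This defines a law $\Pi$ on $\mc Z$ with $\Delta_n(\Pi,m)\le Ch^{2\beta}$. Also, $D/n\asymp h^{2\beta}$. The condition $\beta(p-1)<p$ is equivalent to $\frac{2\beta}{2\beta+p}<\frac2{p+1}$. So the last terms of \eqref{eq:oracle} and \eqref{eq:mise} are of smaller order than $h^{2\beta}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:adapt}]
Let $\hat m^h$ be the fit with bandwidth $h$, and put
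\[
S_h:=\sum_{i\text{ odd}}\big[W^2(y_i,\hat m^h_i)-W^2(y_i,m_i)\big],\qquad U_h:=\sum_{i\text{ odd}}W^2(\hat m_i^h,m_i).
\]
Condition on the observations with even index. For $y'=y$, we have $\E F(m)=0$ in the proof of Lemma \ref{lmm:basic}. So by \eqref{eq:low} and \eqref{eq:up}, the conditional mean of $S_h$ lies in $[\frac\alpha2U_h,2U_h]$. The $i$-th summand of $S_h$ is bounded by $CW(\hat m^h_i,m_i)$ in absolute value. Hoeffding's lemma gives $\E\exp(c(\frac\alpha4U_h-S_h))\le1$ for a small $c>0$.

There are at most $C\log n$ bandwidths, so $\E\max_h(\frac\alpha4U_h-S_h)\le C\log\log n$. The selected bandwidth $\hat h$ minimizes $S_h$, and hence
\[
\tfrac\alpha4\E U_{\hat h}\le2\min_h\E U_h+C\log\log n .
\]
Take $h\asymp n^{-1/(2\beta+1)}$ on the right, and apply \eqref{eq:oracle} to the even grid. The argument for \eqref{eq:mise} passes from the even grid to the odd grid, and from the odd grid to the integral.
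\end{proof}

\begin{proof}[Upper bounds in Theorem \ref{thm:ort}]
Bernstein's inequality for trigonometric polynomials gives $|z^{(j)}|\le R(2\pi N)^{j-1}$ for $z\in\mc Z$ and $j\ge1$. Put $\ell:=\lceil2\log n\rceil$ and $1/h:=\lceil2\pi e^2N/\ell\rceil$. On a cell, the Taylor polynomial of $z$ of degree $\ell$ has error at most
\[
\frac R{2\pi N}\Big(\frac{2\pi eNh}\ell\Big)^{\ell+1}\le e^{-\ell}\le n^{-2}.
\]
So \textsc{Sieve} holds with $\kappa/2$ in place of $\kappa$. Moreover, $h\le n^{-\kappa/2}$ and $D\le CN$. Now \eqref{eq:oracle} gives the first claim.

For the second claim, let $\Pi$ be the law of a de la Vallée Poussin mean of $Z$ whose degree lies between $N/2$ and $N$. This mean is within $CN^{-\beta}$ of $Z$, and both it and its derivative are bounded by $3L$; see \cite{devore93}. Hence $\Delta_n(\Pi,m)\le CN^{-2\beta}$, and \eqref{eq:mise} completes the proof.
\end{proof}

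\begin{proof}[Upper bounds in Theorem \ref{thm:minimax}]
Theorem \ref{thm:loc} covers $\beta\le1$. Let $\beta>1$ and $h\asymp n^{-1/(2\beta+p)}$. For each $z\in\Sigma(\beta,L)$, replace $z$ on every cell by its Taylor polynomial of degree $\ell_\beta$ at the center. Let $\mc Z$ be the set of resulting functions. It is compact and satisfies \textsc{Sieve}, and $\inf_\Pi\Delta_n(\Pi,m)+D/n\le Ch^{2\beta}$.

The entropy of Hölder balls \cite[Theorem 2.7.1]{vaart96} gives $H(r)\le Cr^{-p/\beta}$ for $Ch^\beta\le r\le1$. Together with \eqref{eq:ent}, this shows that $H(r)\lessapprox\max(r,h^\beta)^{-p/\beta}$ on $[1/n,1]$. Hence
\[
\sup_{1/n\le r\le s}r\sqrt{\frac{sH(r)}n}\lessapprox\sqrt{\frac sn}\Big(s^{1-\frac p{2\beta}}+h^{\beta-\frac p2}\Big)\le\frac{s^{\frac32-\frac p{2\beta}}}{\sqrt n}+C\sqrt s\,h^{2\beta}.
\]
Choose $s:=n^{-1/(2p+1-p/\beta)}$, which lies in $[n^{-1/(p+1)},\sqrt h]$. Then the first term on the right and $s^{1-p}/n$ both equal $s^{p+2-p/\beta}=n^{-r(\beta,p)}$. Theorem \ref{thm:general} yields
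\[
\E\Delta_n(\hat m,m)\le Cn^{-\frac{2\beta}{2\beta+p}}+C(\log n)^Cn^{-r(\beta,p)}.
\]
This gives the upper bounds in (i) and (ii), and \eqref{eq:mise} gives those in (iii).
\end{proof}

\begin{proof}[Upper bound in Theorem \ref{thm:lin}]
Apply Theorem \ref{thm:general} and \eqref{eq:ent} with $h=\ell=1$ and $s=n^{-1/(2p+1)}$. Both $s^{1-p}/n$ and $s^{3/2}n^{-1/2}$ equal $n^{-(p+2)/(2p+1)}$.
\end{proof}

\subsection{Lower Bounds}
It suffices to take $L=1$ and $d=1$. Indeed, we can place all measures on a coordinate axis. Projection onto the axis does not increase $W$, so Fréchet means are preserved.

We use Assouad's lemma in the following form \cite[section 2.7.2]{tsybakov09}. Let models be indexed by $\theta\in\{0,1\}^K$. Suppose that the loss between any two regression functions is at least $\tau$ times the Hamming distance of their indices. Suppose also that, for indices at Hamming distance one, the squared Hellinger distances between the laws of the $y_i$ sum to at most $1$. Then the minimax risk is at least $cK\tau$.

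Fix a nonzero $a\in C_c^\infty((0,1)^p)$ with $0\le a\le1$. The constant $\eta>0$ is always chosen last and sufficiently small.

\subsubsection{The Euclidean Rate}
Let $h\asymp n^{-1/(2\beta+p)}$ and $f_\theta(x):=\eta h^\beta\sum_k\theta_ka(x/h-k)$, where $k\in\{0,\dots,1/h-1\}^p$. Let $m_x$ be the point mass at $f_\theta(x)$. Let $y_i$ be the point mass at $f_\theta(x_i)+(1-\alpha)\epsilon_i$, where $\epsilon_i$ has density $2\cos^2(\pi t)$ on $[-\frac12,\frac12]$. Then \textsc{Contraction}, \textsc{HölderSmooth}, and \textsc{SmoothPaths} hold, the last also in its periodic form.

The square root of the noise density is Lipschitz on $\R$. So the Hellinger sum is at most $C\eta^2nh^{p+2\beta}\le1$. For both losses, we can take $\tau=ch^{2\beta+p}$ and $K=h^{-p}$. This gives the classical bound $cn^{-2\beta/(2\beta+p)}$ in Theorems \ref{thm:loc}--\ref{thm:minimax}.

\subsubsection{The Non-Euclidean Rate}
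Let $\beta>1$. We prove the lower bound $cn^{-r(\beta,p)}$ for both losses.

\medskip\noindent\textbf{Paths.}
Choose $s\asymp n^{-1/(2p+1-p/\beta)}$ such that $1/(2s)$ is an integer. Put $1/b:=\lfloor s^{-1/\beta}\rfloor$, and let $a_k(x):=a(x/b-k)$ for $k\in\{0,\dots,1/b-1\}^p$. For a large constant $A$, define the symmetric set of velocities
\[
\mc V:=\big\{v\in(As/b)\Z^p\colon\|v\|_1\le\tfrac12\big\},\qquad M:=\#\mc V\asymp(b/s)^p .
\]
Fix a nonzero $\omega\in C_c^\infty((0,\frac14))$ with $\omega\ge0$. The index is $\theta=(\theta_{vkj})$, where $v\in\mc V$ and $0\le j<1/(2s)$. It has $K\asymp Mb^{-p}/s$ coordinates. The map
\[
G_x^v(w):=w+\eta s\sum_{k,j}\theta_{vkj}\,a_k(x)\,\omega(w/s-j)
\]
is an increasing diffeomorphism of $\R$ that equals the identity outside $(0,\frac12)$. Let $V$ be uniform on $\mc V$, and let $U$ be independent of $V$ and uniform on $[-2,2]$. Set
\[
Z(x):=\langle V,x\rangle+(G_x^V)^{-1}(U),\qquad m_x^\theta:=\Law Z(x).
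\]

To check smoothness, write the inverse of $t\mapsto t+\sigma\omega(t)$ as $t\mapsto t+\chi(t,\sigma)$. For small $|\sigma|$, the function $\chi$ is smooth with bounded derivatives, and $\chi(t,0)=0$. If $U\in[js,(j+1)s)\subseteq[0,\frac12)$, then
\[
(G^V_x)^{-1}(U)-U=s\,\chi\Big(U/s-j,\ \eta\sum_k\theta_{Vkj}a_k(x)\Big).
\]
For other $U$, this difference is zero. Its derivatives of order $l\le\ell_\beta+1$ in $x$ are bounded by $C\eta sb^{-l}$. So its $\beta$-Hölder norm is at most $C\eta sb^{-\beta}\le C\eta$, and $Z/4\in\Sigma(\beta,1)$. All measures in this construction are supported in $[-\frac52,\frac52]$. We scale them by $\frac14$ at the end, which changes only constants.

Let $I:=[-1,1]$ and $e_{vkj}(x,u):=a_k(x)\,\omega\big((u-\langle v,x\rangle)/s-j\big)$. Since $\mc V$ is symmetric, the distribution function of $m_x^\theta$ on $I$ is $(2+G_{\theta,x})/4$, where
\[
G_{\theta,x}(u):=u+\frac{\eta s}M\sum_{v,k,j}\theta_{vkj}\,e_{vkj}(x,u).
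\]
This is a diffeomorphism of $I$ with $|G_{\theta,x}'-1|\le C\eta$ and $|G_{\theta,x}''|\le C\eta/s$. Let $Q_{\theta,x}$ be its inverse. Then
\[
m_x^\theta=m_x^\circ+\tfrac12(Q_{\theta,x})_\#\mathrm{Unif}(I),
\]
where the measure $m_x^\circ$ gives no mass to $I$ and does not depend on $\theta$.

\medskip\noindent\textbf{Noise.}
Put $\bar\alpha:=(1+\alpha)/2$. The function $(Q_{\theta,x_i}'-\bar\alpha)/(2-2\bar\alpha)$ is a probability density on $I$, and it is at least $\frac14$. Draw $S_i$ from it, independently over $i$, and define
\[
Y_i(t):=\bar\alpha t+(1-\bar\alpha)\operatorname{sign}(t-S_i),\qquad y_i:=m_{x_i}^\circ+\tfrac12(Y_i)_\#\mathrm{Unif}(I).
\]
The functions $\E Y_i$ and $Q_{\theta,x_i}$ have the same derivative and agree at $-1$, so they are equal.

Let $T_i$ equal $Y_i\circ G_{\theta,x_i}$ on $I$ and the identity elsewhere. Then $y_i=(T_i)_\#m^\theta_{x_i}$. Since $\bar\alpha G_{\theta,x_i}'\ge\alpha$, the map $\tilde T_i:=(T_i-\alpha\,\id)/(1-\alpha)$ is nondecreasing. It has mean $\id$ and is the identity outside $I$. On the line, the quantile function of the Fréchet mean is the mean quantile function. Thus \textsc{Contraction} holds with $\tilde y_i=(\tilde T_i)_\#m^\theta_{x_i}$.

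Let $\theta$ and $\theta'$ differ in one coordinate. Then $G_{\theta,x_i}\ne G_{\theta',x_i}$ for at most $Cnb^p$ design points. At each of these, the inverses agree outside an interval of length $Cs$ and differ by at most $C\eta s/M$. From $Q'=1/(G'\circ Q)$, we get
\[
|Q_{\theta,x_i}'-Q_{\theta',x_i}'|\le C\frac\eta M+C\frac\eta s\cdot\frac{\eta s}M\le C\frac\eta M .
\]
The observation $y_i$ is a function of $S_i$ that does not involve $\theta$. Hence the Hellinger sum is at most
\[
C\eta^2\frac{nb^ps}{M^2}\le C\eta^2ns^{2p+1}b^{-p}\le1 .
\]

\medskip\noindent\textbf{Separation.}
We claim that, for all real coefficients $\vartheta_{vkj}$,
\begin{equation}\label{eq:riesz}
\frac1n\sum_i\int_\R\Big|\sum_{v,k,j}\vartheta_{vkj}\,e_{vkj}(x_i,u)\Big|^2\dl u\ge c\,b^ps\sum_{v,k,j}\vartheta_{vkj}^2 .
\end{equation}
The $a_k$ have disjoint supports, so we may fix $k$. Put $\Theta_v(t):=\sum_j\vartheta_{vkj}e^{-\mathrm ijt}$. For $t\in[\pi,3\pi]$, the Fourier transform of $\omega$ satisfies $|\hat\omega(t)|\ge\cos(3\pi/8)\int\omega>0$. By Plancherel's theorem in $u$, the contribution of $k$ to the left side of \eqref{eq:riesz} is at least
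\[
cs\int_\pi^{3\pi}\frac1n\sum_ia_k(x_i)^2\Big|\sum_v\Theta_v(t)e^{-\mathrm it\langle v,x_i\rangle/s}\Big|^2\dl t .
\]
The integrand is a Hermitian form in $(\Theta_v(t))_v$. Its entries are
\[
\frac1n\sum_ia_k(x_i)^2e^{-\mathrm i\langle\zeta,x_i\rangle}=\sum_{l\in\Z^p}\widehat{a_k^2}(\zeta+2\pi\nu l),\qquad\zeta=\frac{t(v-v')}s,
\]
by Poisson summation. We have $|\widehat{a_k^2}(\zeta)|\le Cb^p(1+b|\zeta|)^{-p-1}$. Since $1/b\le1/s=o(\nu)$, we also have $|\zeta|\le\nu$ and $b\nu\to\infty$. The terms with $l\ne0$ sum to at most $Cb^p(b\nu)^{-p-1}$. So every entry is bounded by $Cb^p(1+b|\zeta|)^{-p-1}$, and the diagonal entries are at least $cb^p$. These constants do not depend on $A$.

Because $b\zeta\in tA\Z^p$, the off-diagonal entries of each row have absolute sum at most $Cb^pA^{-p-1}$. For large $A$, the form is therefore at least $cb^p\sum_v|\Theta_v(t)|^2$. Parseval's identity on $[\pi,3\pi]$ now gives \eqref{eq:riesz}. The same proof, with only the term $l=0$, applies when the average over the design is replaced by the integral over $x$.

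The maps $G_{\theta,x}$ are uniformly bi-Lipschitz, so
\[
W^2(m_x^\theta,m_x^{\theta'})=\frac14\int_I|Q_{\theta,x}-Q_{\theta',x}|^2\ge c\int_I|G_{\theta,x}-G_{\theta',x}|^2 .
\]
By \eqref{eq:riesz}, we can take $\tau=cb^ps^3/M^2$ for both losses. Assouad's lemma gives the lower bound
\[
cK\tau\asymp\frac{s^2}M\asymp s^{p+2-p/\beta}\asymp n^{-r(\beta,p)} .
\]

\medskip\noindent\textbf{The Linear Model.}
Repeat the construction with $b=1$, with $s\asymp n^{-1/(2p+1)}$, and with the single envelope $a_0$ replaced by the constant $1$. Then $G_x^v$ does not depend on $x$, so $Z$ is affine. The bound \eqref{eq:riesz} still holds because $1\ge a^2$. We obtain $cs^{p+2}\asymp n^{-(p+2)/(2p+1)}$. This completes the proof of Theorem \ref{thm:lin}. \qed

\subsubsection{Aliasing}
It remains to show that the minimax MISE is at least $cn^{-2/p}$. Let $U$ be uniform on $\{1/\nu,\dots,1\}$, and let $x^{(1)}$ denote the first coordinate of $x$. Put
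\[
m_x:=\Law\big(\eta\cos(2\pi(U+x^{(1)}))\big),\qquad m_x':=\Law\big(\eta\cos(2\pi U)\big).
\]
Both functions satisfy \textsc{SmoothPaths}, and they agree at all design points. So noiseless observations cannot distinguish them.

Suppose that $\nu x^{(1)}$ has distance at least $\frac14$ from $\Z$. The atoms of $m_x$ with angle in $[\frac\pi3,\frac{2\pi}3]$ have total mass at least $c$, and they have distance at least $c/\nu$ from $\supp m_x'$. Hence $\Delta(m,m')\ge c\nu^{-2}=cn^{-2/p}$. This completes the proof of Theorem \ref{thm:minimax}. \qed

\section{Chaining}
\begin{lemma}\label{lmm:chain}\mbox{ }
\begin{enumerate}[label=(\roman*)]
\item Let each of $S_1,\dots,S_N$ be a sum of independent centered random variables that are bounded by $b$ and have total variance at most $\sigma^2$. Then
\[
\Big(\E\max_jS_j^2\Big)^{1/2}\le C\big(\sigma\sqrt{\log2N}+b\log2N\big).
\]
\item Let $f$ be a finite sum of independent centered random functions on $\R^d$ with deterministic Lipschitz bounds $L_j$. Put $\sigma^2:=\sum_jL_j^2$. For every $w\in\R^d$ and $\lambda>0$,
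\[
\E\sup_u\big[f(u)-f(w)-\lambda|u-w|^2\big]\le C\sigma^2/\lambda .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is Bernstein's inequality combined with a maximal inequality \cite[Lemmas 2.2.9 and 2.2.10]{vaart96}.

For (ii), we may assume $\sigma>0$. By Hoeffding's inequality, $f$ has sub-Gaussian increments for the metric $\sigma|u-u'|$. Let $S(r):=\sup_{|u-w|\le r}|f(u)-f(w)|$. Dudley's bound \cite[Corollary 2.2.5]{vaart96} gives $\E S(r)^3\le C\sigma^3r^3$. Put $r_j:=2^j\sigma/\lambda$. The supremum in the statement is at most
\[
S(r_0)+\sum_{j\ge0}\big(S(r_{j+1})-\lambda r_j^2\big)_+\le S(r_0)+\sum_{j\ge0}\frac{S(r_{j+1})^3}{\lambda^2r_j^4}.
\]
The mean of the right side is at most $C\frac{\sigma^2}\lambda\big(1+\sum_j2^{-j}\big)$.
\end{proof}

\end{document}
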